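\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\Corel}{\mathrm{Corel}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\red}{red}
\renewcommand{\arraystretch}{1.25}

\title{Decorated corelations by adjoining states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Suppose given a finitely cocomplete category $\mc C$, a factorisation system
  $(\mc E,\mc M)$ whose right class is stable under pushout, and a lax
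  symmetric monoidal functor $F\colon \mc C;\mc M^\opp \to \Set$. Fong showed
  that $F$-decorated corelations form a hypergraph category, and that monoidal
  natural transformations induce hypergraph functors between these categories.
  We give a short proof of both statements. Using a construction of Hermida and
  Tennent, we adjoin each element of $FP$ to $\Cospan(\mc C)$ as a formal
  morphism $\varnothing \to P$. The resulting category inherits its laws from
  cospans, and a calculation with one pushout square shows that decorated
  corelations are normal forms for its morphisms. No results on decorated
  cospans or on corelations are assumed: both constructions are recovered as
  special cases.
\end{abstract}

\section{Introduction}

Imagine an electrical circuit sold as a kit. The kit contains a tray of
components, with a set $P$ of loose leads, and a wiring plan that tells us how
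to join these leads to each other, to the inputs $X$, and to the outputs $Y$.
The plan is a cospan of finite sets
\[
  X+P \longrightarrow N \longleftarrow Y,
\]
where $N$ is the set of junctions. The tray is an element $s$ of some set $FP$.

Kits are easy to compose: we join the plans and put the trays side by side.
Since nothing is done to the components, this is associative for the same reason
that composition of plans is. Of course, different kits can build the same
circuit, because a step of the wiring may either be left in the plan or be
carried out on the tray beforehand. We identify kits that differ in this way.

A decorated corelation is a kit on which as much as possible has been carried
out beforehand. The composite of two such kits needs further assembly, and this
is what makes the laws for decorated corelations laborious to check directly.
Our approach is to check the laws for kits, and then to show that each kit has
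exactly one assembled form. This proves the main theorem of \cite{Fon18}.

\begin{theorem}[Fong] \label{thm.main}
  Suppose that $\mc C$ has finite colimits, that $(\mc E,\mc M)$ is a
  factorisation system on $\mc C$ with $\mc M$ stable under pushout, and that
  $F\colon (\mc C;\mc M^\opp,+) \to (\Set,\times)$ is lax symmetric monoidal.
  Then the objects of $\mc C$ and the isomorphism classes of $F$-decorated
  corelations form a hypergraph category $F\Corel$.
\end{theorem}

The structure we obtain, listed in Theorem~\ref{thm.fcorel}, is exactly the one
specified by Fong. We also obtain his functors between these categories
(Theorem~\ref{thm.functors}), as a consequence of a universal property.

The original proof \cite{Fon16,Fon18} has three layers. It starts from the
theorem that decorated cospans form a hypergraph category \cite{Fon15}. It next
constructs the hypergraph categories of undecorated corelations and their
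functors, by comparing iterated factorisations. Finally it shows, by two diagram
chases, that these comparisons respect decorations. Our proof uses none of these
layers. It starts from plain cospans, and the factorisation system plays no part
in the verification of any axiom.

The closest later work is that of Fong and Sarazola \cite{FS20}. Taking
Theorem~\ref{thm.main} as known, they show that $F\Corel$ can be computed from
the left Kan extension of $F$ to $\Cospan(\mc C)$. Our set of kits from
$\varnothing$ to $Y$ is the usual formula for the value of that extension at
$Y$, so our normal form lemma is a counterpart of their explicit description of
it. One could build another proof from this description and the correspondence
of Fong and Spivak \cite{FS19} between cospan algebras and hypergraph
categories. That route requires making the Kan extension lax monoidal, and then
rebuilding composition and its laws from the algebra by bending wires. Kits
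already have a domain and a codomain, so we need neither step.

The construction by which we make kits into a category is not new. It is the
adjunction of \emph{monoidal indeterminates} due to Hermida and Tennent
\cite{HT12}, indexed here by the category of elements of $F$, and the universal
property is theirs too. It is also a quotient of what is now called the Para
construction \cite{CGHR21}. We prove everything we need about it. Our
contribution is to recognise $F\Corel$ as an instance, and to use this to prove
Fong's theorems.

\subsection*{Outline.}
We fix notation in \S\ref{sec.background} and adjoin states to an arbitrary
hypergraph category in \S\ref{sec.states}. Specialising to cospans gives
decorated corelation categories (\S\ref{sec.dcorc}) and then their functors
(\S\ref{sec.dcorf}). We close with some examples (\S\ref{sec.examples}).

\section{Background} \label{sec.background}

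Here we collect the definitions needed to state the theorem precisely. As usual
with cospans, if $\mc C$ is large we form hom-sets in a larger universe.

\subsection*{Hypergraph categories}

A \define{hypergraph category} is a symmetric monoidal category with a chosen
special commutative Frobenius monoid on every object, the choices being
compatible with the monoidal product. A \define{hypergraph functor} is a strong
symmetric monoidal functor that, up to its coherence maps, takes chosen Frobenius
maps to chosen Frobenius maps. The axioms are written out in \cite[\S2]{Fon18}.
We need only their form: each is an equation between morphisms built from
Frobenius maps and coherence maps using $\circ$ and $\ot$.

\subsection*{Cospans}

Let $\mc C$ have finite colimits. We take as known the classical hypergraph
category $\Cospan(\mc C)$ \cite[\S2.2]{RSW08}. Its morphisms are isomorphism
classes of cospans $X \to N \leftarrow Y$, composed by pushout. A map
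$c\colon X \to Y$ of $\mc C$ gives cospans
\[
  c = (X \xrightarrow{c} Y \xleftarrow{1} Y)
  \qquad\text{and}\qquad
  c^\opp = (Y \xrightarrow{1} Y \xleftarrow{c} X).
\]
The monoidal product and coherence maps come from $(\mc C,+)$, and the Frobenius
maps are $[1,1]\colon X+X \to X$, $!\colon \varnothing \to X$, and their
opposites. As all of this is defined by finite colimits, a functor
$A\colon \mc C \to \mc C'$ preserving finite colimits gives a hypergraph functor
$A\colon \Cospan(\mc C) \to \Cospan(\mc C')$. Its coherence maps are the
comparison isomorphisms $\kappa\colon AX+AY \to A(X+Y)$ and
$\kappa_0\colon \varnothing \to A\varnothing$.

\subsection*{Factorisation systems}

A \define{factorisation system} on $\mc C$ is a pair of subcategories $\mc E$,
$\mc M$, each containing the isomorphisms, with two properties. First, every map
factors as $me$ with $e \in \mc E$ and $m \in \mc M$. Second, whenever $ve=mu$
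with $e \in \mc E$ and $m \in \mc M$, there is a unique \emph{diagonal} $w$ with
$we=u$ and $mw=v$. Factorisations are therefore unique up to isomorphism. We
assume throughout that $\mc M$ is stable under pushout.

It is standard that both classes are closed under $+$. For $\mc M$, we have
$m+m'=(m+1)(1+m')$, and these factors are pushouts of $m$ and $m'$. For $\mc E$,
factor $e_1+e_2=me$. Taking diagonals on each summand gives $w$ with
$w(e_1+e_2)=e$ and $mw=1$. Then $wm$ and $1$ are both diagonals for $me=me$, so
$m$ is invertible and $e_1+e_2 \in \mc E$.

The cospans $\xrightarrow{c}\xleftarrow{n}$ with $n \in \mc M$ are thus closed
under composition and $+$. They form a symmetric monoidal subcategory of
$\Cospan(\mc C)$, written $\mc C;\mc M^\opp$.

\subsection*{Decorations}

For any lax symmetric monoidal functor $F$ into $(\Set,\times)$, we write
$s\cdot t$ for the image of $(s,t)$ under the coherence map
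$FP \times FQ \to F(P \ot Q)$, and $\varepsilon \in FI$ for the unit. When the
domain of $F$ is $\mc C;\mc M^\opp$, we also write $c_*=Fc$ and $n^*=F(n^\opp)$
for $c \in \mc C$ and $n \in \mc M$. If $v$ is invertible, then $v^\opp=v^{-1}$,
and so $v^*$ is inverse to $v_*$.

A \define{decorated cospan} $(i,o,s)$ consists of a cospan
$X \xrightarrow{i} N \xleftarrow{o} Y$ and an element $s \in FN$. It is
\define{isomorphic} to $(vi,vo,v_*s)$ for each isomorphism $v\colon N \to N'$,
and it is a \define{decorated corelation} if the copairing
$[i,o]\colon X+Y \to N$ is in $\mc E$.

Given any decorated cospan, factor $[i,o]=m\circ[\bar\imath,\bar o]$ with
$m \in \mc M$ and $[\bar\imath,\bar o] \in \mc E$. The \define{reduction}
$\red(i,o,s)$ is the isomorphism class of the decorated corelation
$(\bar\imath,\bar o,m^*s)$. Any other factorisation replaces $m$ by $mv^{-1}$ for
an isomorphism $v$, and so gives the isomorphic triple
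$(v\bar\imath,v\bar o,v_*m^*s)$.

For $n\colon N \to N'$ in $\mc M$ and $s' \in FN'$, the factorisation
$[ni,no]=(nm)\circ[\bar\imath,\bar o]$ shows that
\begin{equation} \label{eq.red}
  \red(ni,no,s') = \red(i,o,n^*s').
\end{equation}
In particular, isomorphic decorated cospans have the same reduction.

\section{Adjoining states to a hypergraph category} \label{sec.states}

This section makes the kits of the introduction precise, following \cite{HT12}.
Let $\mc K$ be a hypergraph category. Let $\mc D$ be a subcategory that contains
all objects and coherence isomorphisms and is closed under $\ot$, and let
$F\colon \mc D \to \Set$ be lax symmetric monoidal.

\begin{definition}
  The objects of $\mc K[F]$ are those of $\mc K$. A morphism $X \to Y$ is a class
  $[f,s]$ of pairs consisting of a morphism $f\colon X \ot P \to Y$ of $\mc K$
  and an element $s \in FP$, for some object $P$. The equivalence relation is
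  generated by \define{sliding}:
  \begin{equation} \label{eq.slide}
    [f\circ(1_X \ot d),\,s] = [f,\,Fd(s)]
  \end{equation}
  for $d\colon P \to P'$ in $\mc D$, $f\colon X \ot P' \to Y$, and $s \in FP$.
\end{definition}

We allow the domain of $f$ to be written with its factors reordered or
rebracketed, or with copies of $I$ inserted or deleted. It is then understood that
$f$ is precomposed with the canonical isomorphism out of $X \ot P$. Treating the
factors as distinct symbols, this isomorphism is unique by the coherence theorem
\cite[Ch.~XI]{Mac98}. With this convention, define
\begin{equation} \label{eq.ops}
  [g,t]\circ[f,s] = [g\circ(f \ot 1),\,s\cdot t], \qquad
  [f,s]\ot[f',s'] = [f \ot f',\,s\cdot s'],
\end{equation}
and for $k\colon X \to Y$ in $\mc K$ put $Jk=[k,\varepsilon]$.

\begin{proposition} \label{prop.states}
  These operations make $\mc K[F]$ a hypergraph category, whose identities,
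  coherence maps and Frobenius maps are the $J$-images of those of $\mc K$. The
  map $J\colon \mc K \to \mc K[F]$ is a strict hypergraph functor.
\end{proposition}

\begin{proof}
  We have $Fd(s)\cdot Fd'(t)=F(d \ot d')(s\cdot t)$. Sliding $d$ in one argument
  of \eqref{eq.ops} therefore slides $d \ot 1$ or $1 \ot d$ in the result, and so
  both operations are well defined.

  Next, a class $[f,s_1\cdots s_r]$ with $s_j \in FP_j$ is unchanged if we
  reorder or rebracket the $s_j$, or insert copies of $\varepsilon$. Indeed, the
  canonical isomorphism between the two arrangements of the $P_j$ lies in
  $\mc D$. Its $F$-image takes one product to the other, by the axioms of a lax
  symmetric monoidal functor, so we may slide it. In particular, $J$ preserves
  $\circ$ and $\ot$.

  Now write $x=[f,s]$, $y=[g,t]$, $z=[h,u]$, and likewise with primes. The table
  lists all the axioms that mention arbitrary morphisms. In each row, expand both
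  sides by \eqref{eq.ops}, move the canonical isomorphisms to the domain by their
  naturality in $\mc K$, and rearrange the decorations as above. Both sides become
  the entry on the right.
  \[
  \begin{array}{|l|l|}
    \hline
    \textbf{axiom} & \textbf{value of both sides} \\
    \hline
    J1\circ x = x, \quad x\circ J1 = x
      & [f,\,s] \\
    (z\circ y)\circ x = z\circ(y\circ x)
      & [h(g \ot 1)((f \ot 1)\ot 1),\,s\cdot t\cdot u] \\
    (y \ot y')\circ(x \ot x') = (y\circ x)\ot(y'\circ x')
      & [g(f \ot 1)\ot g'(f' \ot 1),\,s\cdot t\cdot s'\cdot t'] \\
    J\alpha\circ((x \ot x')\ot x'') = (x \ot(x' \ot x''))\circ J\alpha
      & [f \ot(f' \ot f''),\,s\cdot s'\cdot s''] \\
    J\lambda\circ(J1_I \ot x) = x\circ J\lambda
      & [f,\,s] \text{, with domain } I \ot X \\
    J\rho\circ(x \ot J1_I) = x\circ J\rho
      & [f,\,s] \text{, with domain } X \ot I \\
    J\sigma\circ(x \ot x') = (x' \ot x)\circ J\sigma
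      & [f' \ot f,\,s\cdot s'] \\
    \hline
  \end{array}
  \]
  For example, the left side of the third row is
  \[
    \big[(g \ot g')\circ\pi\circ((f \ot f')\ot(1 \ot 1)),\;
    (s\cdot s')\cdot(t\cdot t')\big],
  \]
  where $\pi$ exchanges the middle two of four factors, and naturality gives
  \[
    \pi\circ((f \ot f')\ot(1 \ot 1))=((f \ot 1)\ot(f' \ot 1))\circ\pi.
  \]

  The remaining axioms are $J1 \ot J1=J1$, the invertibility of the coherence
  maps, the pentagon, triangle, hexagon and symmetry laws, and the axioms for the
  Frobenius maps. Each is the $J$-image of an equation in $\mc K$.
\end{proof}

\section{Decorated corelations form hypergraph categories} \label{sec.dcorc}

We can now prove Theorem~\ref{thm.main}, in the following explicit form. In the
rule for composition, $j_N$ and $j_M$ are the maps from the two apices $N$ and $M$
into the pushout $N+_YM$ over the shared foot.

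\begin{theorem} \label{thm.fcorel}
  Under the hypotheses of Theorem~\ref{thm.main}, the following data form a
  hypergraph category.
  \begin{center} \upshape
  \begin{tabular}{|p{.27\textwidth}|p{.6\textwidth}|}
    \hline
    \multicolumn{2}{|c|}{The structure of $F\Corel$} \\
    \hline
    \textbf{objects} & as in $\mc C$ \\
    \textbf{morphisms} & decorated corelations, up to isomorphism \\
    \textbf{composition} &
      $(i',o',t)\circ(i,o,s)=
      \red\big(j_Ni,\;j_Mo',\;[j_N,j_M]_*(s\cdot t)\big)$ \\
    \textbf{monoidal product} &
      $+$ on objects, and\newline
      $(i,o,s)\ot(i',o',s')=(i+i',\;o+o',\;s\cdot s')$ \\
    \textbf{identity, coherence and Frobenius maps} &
      $\red(i,o,!_*\varepsilon)$, where $(i,o)$ is the corresponding map of
      $\Cospan(\mc C)$ \\
    \hline
  \end{tabular}
  \end{center}
  This hypergraph category is isomorphic to $\Cospan(\mc C)[F]$.
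\end{theorem}

\subsection*{Proof strategy:}
Apply Proposition~\ref{prop.states} with $\mc K=\Cospan(\mc C)$ and
$\mc D=\mc C;\mc M^\opp$. This gives a hypergraph category $\Cospan(\mc C)[F]$, so
there are no more axioms to verify. We show that its morphisms correspond
bijectively to classes of decorated corelations, and then read off the table.
\medskip

A cospan from $X+P$ to $Y$ amounts to three maps $i\colon X \to N$,
$o\colon Y \to N$ and $p\colon P \to N$. Write $[i,o,p;s]$ for the morphism of
$\Cospan(\mc C)[F]$ given by this cospan and $s \in FP$. A decorated cospan
$(i,o,s)$ then determines the morphism
\[
  \langle i,o,s\rangle = [i,o,1_N;s].
\]

Let us write out sliding in these terms. Take
$d=(P \xrightarrow{c} Q \xleftarrow{n} P')$ with $n \in \mc M$, and a cospan $f$
from $X+P'$ to $Y$ with maps $i,o,p$. The apex of $f\circ(1_X+d)$ is the pushout of
$1_X+n$ and $[i,p]$. A cocone on this span is determined by its components on $Q$
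and $N$, so the apex is also the pushout
\[
  \begin{tikzcd}
    Q \ar[r,"p'"] & N' \\
    P' \ar[u,"n"] \ar[r,"p"'] & N \ar[u,"n'"']
  \end{tikzcd}
\]
and \eqref{eq.slide} becomes
\begin{equation} \label{eq.cospanslide}
  [n'i,\,n'o,\,p'c;\,s] = [i,\,o,\,p;\,n^*c_*s].
\end{equation}
By stability $n' \in \mc M$. The same square computes the composite
$p\circ n^\opp=(n')^\opp\circ p'$ in $\mc C;\mc M^\opp$, and applying $F$ gives
\begin{equation} \label{eq.bc}
  p_*n^*=(n')^*p'_*.
\end{equation}

\begin{lemma}[Normal form] \label{lem.normal}
  The rule $R[i,o,p;s]=\red(i,o,p_*s)$ defines a bijection from morphisms
  $X \to Y$ of $\Cospan(\mc C)[F]$ to isomorphism classes of decorated
  corelations from $X$ to $Y$. Its inverse is
  $(i,o,s)\mapsto\langle i,o,s\rangle$.
\end{lemma}

\begin{proof}
  Reduction respects isomorphism, so $R$ does not depend on the representative
  cospan. It takes the same value on the two sides of \eqref{eq.cospanslide},
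  since by \eqref{eq.red} and \eqref{eq.bc}
  \[
    \red(n'i,\,n'o,\,p'_*c_*s)
    = \red(i,\,o,\,(n')^*p'_*c_*s)
    = \red(i,\,o,\,p_*n^*c_*s).
  \]
  Hence $R$ is well defined.

  In \eqref{eq.cospanslide}, first take $n$ and $p$ to be identities, and then
  take $c$ and $p$ to be identities. This gives
  \begin{equation} \label{eq.special}
    [i,o,c;s]=\langle i,o,c_*s\rangle
    \qquad\text{and}\qquad
    \langle ni,no,s\rangle=\langle i,o,n^*s\rangle.
  \end{equation}
  The second equation, for invertible $n$, shows that $\langle-\rangle$ is well
  defined on isomorphism classes. Factoring $[i,o]=m\circ[\bar\imath,\bar o]$, the
  two together give
  \[
    [i,o,p;s]=\langle m\bar\imath,m\bar o,p_*s\rangle
    =\langle \bar\imath,\bar o,m^*p_*s\rangle,
  \]
  so $x=\langle Rx\rangle$ for every morphism $x$. Conversely, a decorated
  corelation $y$ is its own reduction, so $R\langle y\rangle=y$.
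\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.fcorel} and \ref{thm.main}]
  Transport the hypergraph structure of $\Cospan(\mc C)[F]$ along $R$. We compute
  the result.

  By \eqref{eq.ops}, the composite $\langle i',o',t\rangle\circ\langle i,o,s\rangle$
  is represented by $s\cdot t$ together with the composite of the cospans
  \[
    X+N+M \xrightarrow{[i,1]+1} N+M \xleftarrow{o+1} Y+M
    \xrightarrow{[i',1]} M \xleftarrow{o'} Z.
  \]
  A cocone on the middle span amounts to maps $a$ out of $N$ and $b$ out of $M$
  with $ao=bi'$. Its pushout is therefore $N+_YM$, with legs $[j_N,j_M]$ and $j_M$.
  This gives the first of the following equations, and the other two are immediate
  from the definitions of $\ot$ and $J$:
  \begin{align*}
    \langle i',o',t\rangle\circ\langle i,o,s\rangle
      &= \big[j_Ni,\;j_Mo',\;[j_N,j_M];\;s\cdot t\big], \\
    \langle i,o,s\rangle\ot\langle i',o',s'\rangle
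      &= [i+i',\;o+o',\;1;\;s\cdot s'], \\
    J(i,o) &= [i,\;o,\;!;\;\varepsilon].
  \end{align*}
  Applying $R$ gives the last three rows of the table. For the monoidal product no
  reduction is needed: up to an isomorphism of its domain, $[i+i',o+o']$ is the
  coproduct $[i,o]+[i',o']$ of two maps in $\mc E$.
\end{proof}

\section{Functors between decorated corelation categories} \label{sec.dcorf}

Return briefly to the setting of \S\ref{sec.states}, and suppress associators and
unitors. Each $s \in FP$ gives a \define{state} $\hat s=[1_P,s]\colon I \to P$ in
$\mc K[F]$. By \eqref{eq.slide} and \eqref{eq.ops},
\begin{equation} \label{eq.hats}
  \widehat{Fd(s)}=Jd\circ\hat s, \qquad
  \widehat{s\cdot t}=\hat s \ot\hat t, \qquad
  \hat\varepsilon=1_I, \qquad
  [f,s]=Jf\circ(1 \ot\hat s).
\end{equation}
To map out of $\mc K[F]$ it is enough to say where $\mc K$ and these states go.
This is the universal property of \cite{HT12}, stated for hypergraph categories.

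\begin{proposition} \label{prop.universal}
  Let $(B,\kappa,\kappa_0)\colon \mc K \to \mc L$ be a hypergraph functor. Suppose
  given morphisms $\beta s\colon I \to BP$, for all $P$ and $s \in FP$, such that
  \begin{equation} \label{eq.beta}
    \beta(Fd(s))=Bd\circ\beta s \quad (d \in \mc D), \qquad
    \beta(s\cdot t)=\kappa\circ(\beta s \ot\beta t), \qquad
    \beta\varepsilon=\kappa_0.
  \end{equation}
  Then there is a unique hypergraph functor $T\colon \mc K[F] \to \mc L$ such that
  $TJ=B$ as monoidal functors and $T\hat s\circ\kappa_0=\beta s$ for all $s$. It is
  given by
  \[
    T[f,s]=Bf\circ\kappa\circ(1 \ot\beta s).
  \]
\end{proposition}

\begin{proof}
  The last equation of \eqref{eq.hats} forces this formula. It respects sliding by
  the first equation of \eqref{eq.beta} and the naturality of $\kappa$. The unit
  axioms for $B$ give $T\hat s\circ\kappa_0=\beta s$ and, with the third equation,
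  $TJ=B$.

  Let $x=[f,s]$, $y=[g,t]$ and $x'=[f',s']$. Using first the naturality of $\kappa$,
  and then the associativity and symmetry axioms for $B$ together with the second
  equation of \eqref{eq.beta}, we have
  \begin{align*}
    Ty\circ Tx
      &= B(g(f \ot 1))\circ\kappa(\kappa \ot 1)\circ(1 \ot\beta s \ot\beta t)
       = T(y\circ x), \\
    \kappa\circ(Tx \ot Tx')
      &= B(f \ot f')\circ\kappa(\kappa \ot\kappa)\circ
         (1 \ot\beta s \ot 1 \ot\beta s')
       = T(x \ot x')\circ\kappa.
  \end{align*}
  So $T$ is a functor, and $\kappa$ is natural for it. The other axioms of a
  hypergraph functor apply $T$ only to coherence and Frobenius maps, so they hold
  because $TJ=B$.
\end{proof}

The functors of \cite[\S6]{Fon18} are a special case.

\begin{theorem}[Fong] \label{thm.functors}
  Let $(\mc C,\mc E,\mc M,F)$ and $(\mc C',\mc E',\mc M',G)$ both satisfy the
  hypotheses of Theorem~\ref{thm.main}. Suppose that $A\colon \mc C \to \mc C'$
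  preserves finite colimits and that $A(\mc M)\subseteq\mc M'$, so that the induced
  functor on cospans takes $\mc C;\mc M^\opp$ into $\mc C';(\mc M')^\opp$. Then each
  monoidal natural transformation $\theta\colon F \Rightarrow GA$ gives a hypergraph
  functor $T\colon F\Corel \to G\Corel$ with
  \[
    TX=AX \qquad\text{and}\qquad T(i,o,s)=\red(Ai,\,Ao,\,\theta s).
  \]
  Its coherence maps are those of $A$, decorated by $!_*\varepsilon$ and reduced.
\end{theorem}

\begin{proof}
  Let $B$ be the hypergraph functor $JA\colon \Cospan(\mc C) \to \Cospan(\mc C')[G]$,
  and put $\beta s=\widehat{\theta s}$. That $\theta$ is natural and monoidal means
  \[
    \theta(Fd(s))=G(Ad)(\theta s), \qquad
    \theta(s\cdot t)=G\kappa(\theta s\cdot\theta t), \qquad
    \theta\varepsilon=G\kappa_0(\varepsilon).
  \]
  By \eqref{eq.hats}, these give the three equations \eqref{eq.beta} for $B$.
  Proposition~\ref{prop.universal} now yields a hypergraph functor with coherence
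  maps $J\kappa$ and $J\kappa_0$, and with
  \[
    T[f,s]=J(Af\circ\kappa)\circ(1 \ot\widehat{\theta s})
    =[Af\circ\kappa,\,\theta s].
  \]
  As $A[i,1]\circ\kappa=[Ai,1]$, this gives
  $T\langle i,o,s\rangle=\langle Ai,Ao,\theta s\rangle$. Applying $R$ completes the
  proof.
\end{proof}

\section{Examples} \label{sec.examples}

We first recover the two constructions on which the original proof was built, and
then compute normal forms in one of Fong's examples.

\subsection{Decorated cospans and corelations}

Let $\mc E=\mc C$, and let $\mc M$ consist of the isomorphisms. Then
$\mc C;\mc M^\opp\cong\mc C$, and every decorated cospan is its own reduction.
Theorem~\ref{thm.fcorel} thus gives the hypergraph category of decorated cospans
\cite{Fon15}, for decorations in $\Set$. Now take this factorisation system in the
domain of Theorem~\ref{thm.functors}, let $F$ be the restriction of $G$, and let $A$
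and $\theta$ be identities. We find that reduction is a hypergraph functor from
$G$-decorated cospans to $G$-decorated corelations.

If instead the factorisation systems are arbitrary, subject to stability, and $F$ and
$G$ are constant at a one element set, then the decorations disappear. Our two
theorems give the hypergraph category of $(\mc E,\mc M)$-corelations, and a
hypergraph functor for each $A$ that preserves finite colimits and takes $\mc M$ into
$\mc M'$. These are the main results of \cite[\S\S3--4]{Fon18}.

\subsection{Matrices}

Let $S$ be a commutative rig. As in \cite[\S7]{Fon18}, let $\mc C$ be the opposite of
the category of finite sets, with $\mc E$ the isomorphisms and $\mc M=\mc C$. Let
$FP=S^P$, with $(s\cdot t)(a,b)=s(a)t(b)$, where $c_*$ is precomposition and $n^*$ is
summation over fibres. A morphism $X \to Y$ of $\Cospan(\mc C)[F]$ is represented by a
finite set $N$ of channels, functions $i\colon N \to X$ and $o\colon N \to Y$ giving
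their ends, a labelling $p\colon N \to P$, and a weight $s\colon P \to S$ for each
label. Its normal form is the matrix
\[
  (x,y) \longmapsto \sum_{\substack{a \in N \\ i(a)=x,\ o(a)=y}} s(p(a)).
\]
Lemma~\ref{lem.normal} says that two such systems of channels are related by a
sequence of slides exactly when they have the same matrix.

\end{document}
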